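# Donsker's invariance principle in total variation and in entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov, Chistyakov and Kösters proved that the maximum of a random walk converges in total variation and in relative entropy. We pass from this single functional to invariance principles, with necessary and sufficient conditions on the steps. All regular functionals of a real random walk converge in total variation if and only if the step law is not singular. For steps of finite entropy, the entropies of all continuous seminorms of the path converge if and only if an explicit entropic Lindeberg condition holds. Their relative entropies all tend to zero if and only if, in addition, the distribution function of the steps is Hölder continuous.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbb R^k$, with mean zero and identity covariance. Let $\mathcal C$ be the space of continuous paths $w:[0,1]\to\mathbb R^k$ with $w(0)=0$, under the supremum norm. Write $w_n(x)$ for the polygonal path with value $(x_1+\dots+x_i)/\sqrt n$ at time $i/n$, and put $W_n=w_n(X_1,\dots,X_n)$. By Donsker's theorem, $W_n$ converges weakly to Brownian motion $W$. We ask when $F(W_n)$ converges to $F(W)$ in total variation or in entropy.

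We write $\mathcal L$ for a law, $\|\nu\|$ for the total variation norm, $h$ for differential entropy and $D(\cdot\|\cdot)$ for relative entropy.

### Previous results

For the endpoint $F(w)=w(1)$ the answers are classical. Total variation convergence holds if and only if some partial sum is non-singular (Prokhorov [P]). Entropic convergence holds if and only if some partial sum has finite entropy (Barron [B]).

For general functionals, total variation convergence is known as the *local invariance principle*. Davydov [D], [DLS] proved it for a large class of functionals when $X$ has finite Fisher information. Breton and Davydov [BD] removed that hypothesis for a smaller class, under other assumptions on the density of $X$. The Malliavin-type results of [NP] and [BCP] concern polynomial or smooth functionals. For independent variables they rely on a law that dominates a multiple of Lebesgue measure on a ball.

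Bobkov, Chistyakov and Kösters [BCK] treated the maximum, for steps with a density. They proved total variation convergence. They also showed that the maximum, conditioned to be positive, converges in relative entropy if and only if $X$, conditioned to be positive, has finite entropy. Their proof uses Fourier identities specific to the maximum. We know of no earlier entropic theorem for a general class of path functionals.

### New results

**Definition.** A Borel map $F:\mathcal C\to\mathbb R^d$ is *regular at $w$* if it is Lipschitz near $w$ and there are $u_1,\dots,u_d\in\mathcal C$ such that the $d$ limits
$$\lim_{v\to w,\ s\downarrow0}\frac{F(v+su_j)-F(v)}{s}\tag{1}$$
exist and are linearly independent. It is *regular* if it is regular at Wiener-almost every $w$.

**Theorem 1.**

(a) If the law of $X$ has a nonzero absolutely continuous component, then for every regular $F$ the vector $F(W)$ has a density and
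$$\|\mathcal L(F(W_n))-\mathcal L(F(W))\|\to0 .$$

(b) If $k=1$ and the law of $X$ is singular, there is a regular $F:\mathcal C\to\mathbb R$ for which this distance tends to its maximal value $2$. One can take $F$ Lipschitz and $C^1$, with nowhere vanishing derivative.

In particular, Prokhorov's condition on partial sums is not enough for an invariance principle.

In the next three theorems, $k=1$ and $X$ has a density $p$ of finite entropy, that is, $\mathbb E\log^+p(X)<\infty$. The *entropic Lindeberg condition* is
$$\lambda(t):=t^2\,\mathbb E\big[\log^+\!\big(t^3p(X)\big);\,|X|>t\big]\longrightarrow0\qquad(t\to\infty).\tag{L}$$

**Theorem 2.** The following are equivalent.

1. Condition (L) holds.
2. $h(F(W_n))\to h(F(W))$ for every nonzero continuous seminorm $F$ on $\mathcal C$.
3. $D\big(F(W_n)\vee a\,\big\|\,F(W)\vee a\big)\to0$ for every nonconstant Lipschitz convex $F$ and every $a>\inf F$.

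**Theorem 3.** We have $D(F(W_n)\|F(W))\to0$ for every nonzero continuous seminorm $F$ if and only if (L) holds and the distribution function of $X$ is Hölder continuous with some positive exponent.

A particular functional may need less. Here is the two-sided counterpart of [BCK].

**Theorem 4.** Let $M_n=n^{-1/2}\max_{i\le n}|X_1+\dots+X_i|$. Then $h(M_n)\to h(\|W\|_\infty)$. Moreover, $D(M_n\,\|\,\|W\|_\infty)\to0$ if and only if $\mathbb E|X|^{-\alpha}<\infty$ for some $\alpha>0$.

Condition (L) holds if $\mathbb E[X^2\log^+(|X|^3p(X))]<\infty$. Both conditions of Theorem 3 hold if $p\in L^{1+\delta}$ and $\mathbb E|X|^{2+\delta}<\infty$ for some $\delta>0$.

A bounded density is not enough, in contrast with [B] and [BCK]. For example, let $t_j=e^{j^3}$ and let $p$ equal a small positive constant on the intervals $[t_j,t_j+(jt_j)^{-2}]$. This is compatible with unit variance, yet $\lambda(t_j)\to\infty$.

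### Examples of regular functionals

A $C^1$ map whose derivative is almost surely onto is regular.

*A continuous convex $F$ is regular at almost every $w$ with $F(w)>\inf F$.* Indeed, $F$ is locally Lipschitz. Fix a countable dense set of smooth directions $u$. By the Cameron–Martin and Fubini theorems, for almost every $w$ all the convex functions $t\mapsto F(w+tu)$ are differentiable at $0$. For $0<s<t$,
$$\frac{F(v)-F(v-tu)}t\le\frac{F(v+su)-F(v)}s\le\frac{F(v+tu)-F(v)}t .$$
Letting $v\to w$ and then $t\to0$ shows that the limits (1) exist. If they all vanish, then $w$ minimizes $F$.

Thus Theorem 1 covers the maximum and all nonzero continuous seminorms. These include the range, the $L^q$ norms, and the diameter and perimeter of the convex hull of a planar walk. It also covers joint laws such as (maximum, minimum, endpoint).

Throughout, $c$ and $C$ are positive constants independent of $n$, and $C_d$ depends only on $d$. Statements about sequences may ignore finitely many $n$. We abbreviate "uniformly integrable" to UI.

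## 2. A constancy lemma

The following is a quantitative form of Allard's strong constancy lemma [A]. Combining positivity with a weak-type bound is the idea of [A] and [DR]. Eriksson-Bique and Murugan [EM] used [DR] to prove absolute continuity of image laws.

Fix a smooth radial probability density $\rho$ supported in the unit ball of $\mathbb R^d$, and put $\rho_r=r^{-d}\rho(\cdot/r)$.

**Lemma 5.** Let $\nu$ be a finite positive measure on $\mathbb R^d$ such that
$$\Big|\int\partial_j\phi\,d\nu\Big|\le\varepsilon\|\nu\|\,\|\nabla\phi\|_\infty+K\|\phi\|_\infty\qquad(j\le d,\ \phi\in C_c^\infty).$$
Then $\|\nu-\nu*\rho_r\|\le C_d(\sqrt\varepsilon\,\|\nu\|+Kr)$ for all $r>0$.

*Proof.* By scaling, take $r=1$. The Hahn–Banach and Riesz theorems give measures $E_{jl}$ and $B_j$ with
$$\partial_j\nu=\sum_l\partial_lE_{jl}+B_j,\qquad\|E_{jl}\|\le\varepsilon\|\nu\|,\qquad\|B_j\|\le K.$$
By mollification and lower semicontinuity of the norm, we may assume that $\nu$, $E_{jl}$ and $B_j$ are smooth bounded integrable functions.

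Let $\Delta\Gamma=\delta_0$ be the Newtonian kernel, and put $\Psi=\Gamma-\Gamma*\rho$. By the mean value property, $\Psi$ vanishes outside the unit ball. Also $\nabla\Psi\in L^1$ and $\Delta\Psi=\delta_0-\rho$. Hence
$$\nu-\nu*\rho=T+B,\qquad T=\sum_{j,l}\partial_j\partial_l\Psi*E_{jl},\qquad B=\sum_j\partial_j\Psi*B_j,$$
and $\|B\|_1\le C_dK$.

Convolution with $\partial_j\partial_l\Psi$ has Fourier multiplier $\xi_j\xi_l|\xi|^{-2}(1-\hat\rho)$. By the Calderón–Zygmund theorem it is of weak type $(1,1)$.

Let $Q$ be a unit lattice cube, $Q^*$ the concentric cube of side $3$, and $e_Q=\sum_{j,l}\int_{Q^*}|E_{jl}|$. On $Q$, the function $T$ depends only on the restrictions of the $E_{jl}$ to $Q^*$. Therefore $|Q\cap\{|T|>t\}|\le C_de_Q/t$, and so $\int_Q|T|^{1/2}\le C_de_Q^{1/2}$. Also $\nu*\rho\le C_d\nu(Q^*)$ on $Q$.

Since $\nu\ge0$,
$$(\nu*\rho-\nu)^+\le\min(\nu*\rho,|T|)+|B|\le(\nu*\rho)^{1/2}|T|^{1/2}+|B|.$$
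The left side has integral $\frac12\|\nu-\nu*\rho\|$. By Cauchy–Schwarz, the right side has integral at most
$$C_d\sum_Q(\nu(Q^*)e_Q)^{1/2}+C_dK\le C_d(\sqrt\varepsilon\,\|\nu\|+K).\qquad\blacksquare$$

## 3. Proof of Theorem 1(a)

As in Davydov's method, we approximate translations of the path. The difference is that we move only a bounded number of steps. We apply Lemma 5 twice, first below the scale $n^{-1/2}$ and then above it.

Write the step law as $\mu=\alpha p_0(x)\,dx+(1-\alpha)\mu'$, where $\alpha>0$ and $p_0$ is a probability density. Fix $\varepsilon\in(0,1)$.

**Step 1: localization.** Let $F$ be regular at $w$. In Steps 1–4 we use coordinates on $\mathbb R^d$ in which the limits (1) are the basis vectors $e_j$. There are $\delta>0$ and an open ball $U\ni w$ such that $F$ is Lipschitz near $\overline U$ and
$$|F(v+su)-F(v)-se_j|\le\varepsilon s\qquad(v\in U,\ 0<s<\delta,\ \|u-u_j\|_\infty\le\delta).\tag{2}$$

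Let $\psi:\mathcal C\to[0,1]$ be Lipschitz and vanish outside $U$. For a random path $V$, put
$$\nu_V(A)=\mathbb E[\psi(V);\,F(V)\in A].$$
Write $\nu_n=\nu_{W_n}$ and $\nu=\nu_W$. By Donsker's theorem, $\nu_n\to\nu$ weakly. Put $\beta=\sqrt\varepsilon\,\|\nu\|$. We shall find an absolutely continuous measure $\nu'$ with
$$\limsup_n\|\nu_n-\nu'\|\le C_d\beta.\tag{3}$$
Lower semicontinuity then gives $\|\nu-\nu'\|\le C_d\beta$ as well. If $\beta=0$ we take $\nu'=0$, so assume $\beta>0$.

**Step 2: approximate shifts.** Call $V$ *$(s,K)$-shiftable* if for each $j$ there is a random path $V'$ with
$$\|V'-V-su_j\|_\infty\le\delta s\ \text{ a.s.},\qquad\|\mathcal L(V')-\mathcal L(V)\|\le Ks.$$
For such $V$, for $s<\delta$ and for $\phi\in C_c^\infty$,
$$\Big|\int\frac{\phi(y+se_j)-\phi(y)}s\,d\nu_V(y)\Big|\le\varepsilon\|\nu_V\|\,\|\nabla\phi\|_\infty+(K+K_0)\|\phi\|_\infty,\tag{4}$$
where $K_0=\operatorname{Lip}(\psi)(\delta+\max_j\|u_j\|_\infty)$. To see this, start from $\mathbb E[\psi(V)\phi(F(V)+se_j)]$. Replace $F(V)+se_j$ by $F(V')$ using (2), then $\psi(V)$ by $\psi(V')$, and finally the law of $V'$ by that of $V$. These three replacements produce the three error terms.

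Choose $M$ so that each $u_j$ oscillates by at most $\delta$ on intervals of length $1/M$. For $l\le M$, let *block $l$* consist of the steps whose time intervals lie in $[(l-1)/M,l/M]$. Put $b_{jl}=u_j(l/M)-u_j((l-1)/M)$.

Suppose we add $s\sqrt n\,b_{jl}$ to one step in block $l$, for every $l$. The path changes by $su$, where $u$ agrees with $u_j$ at the times $l/M$ and stays on the connecting segments in between. Thus $\|u-u_j\|_\infty\le\delta$, whichever steps were chosen.

**Step 3: small scales.** Choose a smooth compactly supported probability density $\tilde p$ with $M\|p_0-\tilde p\|_1\le\beta$. Generate the walk by marking each step independently with probability $\alpha$. Marked steps have density $p_0$ and the others have law $\mu'$.

In each block select the first marked step, or the first step if none is marked. Replace the selected steps by independent variables with density $\tilde p$, and call the resulting path $V_n$. With probability tending to one every block contains a mark, so
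$$\|\mathcal L(V_n)-\mathcal L(W_n)\|\le\beta+o(1).$$

Condition on the marks. Shifting the selected steps as in Step 2 changes the law by at most $s\sqrt n\,\|\nabla\tilde p\|_1\sum_l|b_{jl}|$. Hence $V_n$ is $(s,K_1\sqrt n)$-shiftable for all $s$, with $K_1$ independent of $s$ and $n$.

Let $s\downarrow0$ in (4), and apply Lemma 5 with $r=\eta/\sqrt n$, where $K_1\eta\le\beta$. This gives
$$\limsup_n\|\nu_n-\nu_n*\rho_{\eta/\sqrt n}\|\le C_d\beta.$$
Let $\chi_s$ be the uniform probability measure on $[0,s]^d$. Since $\|\rho_r-\rho_r*\chi_s\|_1\le C_ds/r$, for every $0<\tau\le\beta\eta$ we get
$$\limsup_n\|\nu_n-\nu_n*\chi_{\tau/\sqrt n}\|\le C_d\beta.\tag{5}$$

**Step 4: large scales.** Translation is continuous in $L^1$. We can therefore fix $0<\tau\le\beta\eta$ so small that
$$\sigma(x)=\alpha\min\Big(p_0(x),\ \min_{j,l}p_0(x+\tau b_{jl})\Big)$$
has integral $\kappa>0$. Put $s=\tau/\sqrt n$.

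Start again from the original walk. In each block, replace one uniformly chosen step by an independent variable with density $\sigma/\kappa$. Now let $V_n$ denote this path. Adding $\tau b_{jl}$ to the replaced step of block $l$, for every $l$, gives a path $V_n'$.

Before or after this shift, a replaced step has a density $\gamma\le1/\kappa$ with respect to $\mu$. A block of length $m$ then has density $m^{-1}\sum_i\gamma(x_i)$ with respect to $\mu^{\otimes m}$. This density has mean $1$ and variance at most $1/(\kappa m)$. Hence the laws of $V_n$ and $V_n'$ are both within $O(n^{-1/2})$ of $\mathcal L(W_n)$. So $V_n$ is $(s,K_2)$-shiftable, with $K_2$ independent of $n$.

The integral $\int\partial_j\phi\,d(\nu_{V_n}*\chi_s)$ equals the integral in (4) with $\phi$ replaced by its average over a face of the cube $[0,s]^d$. Thus Lemma 5 applies to $\nu_{V_n}*\chi_s$, with $K=K_2+K_0$.

Fix $r>0$ with $Kr\le\beta$. Since $\nu_{V_n}*\chi_s\to\nu$ weakly, Scheffé's lemma gives $\nu_{V_n}*\chi_s*\rho_r\to\nu*\rho_r$ in norm. Together with (5), this proves (3) with $\nu'=\nu*\rho_r$.

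**Step 5: gluing.** Choose a compact set of regular points with Wiener measure at least $1-\varepsilon$. Cover it by finitely many of the balls $U$. Choose subordinate Lipschitz functions $\psi_i\ge0$ with $\sum\psi_i\le1$ everywhere and $\sum\psi_i=1$ on the compact set.

The mass $\mathbb E[1-\sum\psi_i(W_n)]$ has limit at most $\varepsilon$. Summing (3) therefore gives an absolutely continuous measure within $C_d\sqrt\varepsilon$ of $\mathcal L(F(W))$ and within $C_d\sqrt\varepsilon+o(1)$ of $\mathcal L(F(W_n))$. Let $\varepsilon\to0$. $\blacksquare$

## 4. Proof of Theorem 1(b)

From now on $k=d=1$.

Let $K\subset\mathbb R$ be compact and Lebesgue-null, and let $\mu_0$ be a finite positive measure on $K^n$. For continuous $f:K^n\to\mathbb R$, put $\mathcal H(f)=\int\sqrt\varrho$, where $\varrho$ is the density of the absolutely continuous part of the image measure $f_*\mu_0$. This is a Hellinger affinity with Lebesgue measure on a bounded interval. It is therefore finite, and upper semicontinuous under uniform convergence of $f$.

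**Lemma 6.** For every Lipschitz $f_0:\mathbb R^n\to\mathbb R$ and every $\varepsilon>0$, there is a smooth $r$ with $\|r\|_\infty\le\varepsilon$, $\operatorname{Lip}(r)\le\varepsilon$ and $\mathcal H(f_0+r)<\varepsilon$.

*Proof.* Let $\mathcal R$ be the set of locally constant functions on $K^n$ whose supremum norm and Lipschitz constant are both less than $\varepsilon$. Put $\mathcal H_0=\inf_{r\in\mathcal R}\mathcal H(f_0+r)$. It suffices to show $\mathcal H_0=0$. Lipschitz extension, truncation, mollification and upper semicontinuity then finish the proof.

Let $\theta(y)=\kappa\operatorname{dist}(y,\mathbb Z)$, where $\kappa=\varepsilon/(2\operatorname{Lip}(f_0)+2\varepsilon)$. Take $r\in\mathcal R$, extend it to $\mathbb R^n$ with the same Lipschitz constant, and put $f=f_0+r$. The map $y\mapsto y+\delta\theta(y/\delta)$ is bi-Lipschitz with slopes $1\pm\kappa$. By change of variables, as $\delta\to0$,
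$$\mathcal H\big(f+\delta\theta(f/\delta)\big)=\int\sqrt{\varrho(y)\big(1+\theta'(y/\delta)\big)}\,dy\longrightarrow c_\kappa\mathcal H(f),$$
where $c_\kappa=\frac12(\sqrt{1+\kappa}+\sqrt{1-\kappa})<1$.

For an open set $O\supset K$, let $\Pi$ apply the map $x\mapsto\int_0^x\mathbf 1_{\mathbb R\setminus O}$ to each coordinate. Then $\Pi$ is $1$-Lipschitz and locally constant on $K^n$. It tends uniformly to the identity as $|O|\to0$.

The function $r'=\delta\theta(f\circ\Pi/\delta)$ is locally constant on $K^n$, takes values in $[0,\delta]$, and is $\varepsilon/2$-Lipschitz. By compactness, there is $d_0>0$ such that $r$ takes equal values at points of $K^n$ closer than $d_0$. Hence, on $K^n$,
$$\operatorname{Lip}(r+r')\le\max\big(\varepsilon/2,\ \operatorname{Lip}(r)+\delta/d_0\big).$$
So $r+r'\in\mathcal R$ for small $\delta$, whatever $O$ is.

Letting $|O|\to0$ and then $\delta\to0$ gives $\mathcal H_0\le c_\kappa\mathcal H(f_0+r)$. Thus $\mathcal H_0\le c_\kappa\mathcal H_0$, and $\mathcal H_0=0$. $\blacksquare$

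Now let the step law $\mu$ be singular. Choose compact null sets $K_n$ with $\mu(K_n)^n\ge1-1/n$. Define $\mathcal H_n$ using the restriction of $\mu^{\otimes n}$ to $K_n^n$.

Put $F_0(w)=w(1)$. Given $F_{n-1}$, apply Lemma 6 to $F_{n-1}\circ w_n$ to get $r_n$, and set
$$F_n(w)=F_{n-1}(w)+r_n\Big(\big(\sqrt n\,[w(\tfrac in)-w(\tfrac{i-1}n)]\big)_{i\le n}\Big).$$
We arrange that $\mathcal H_n(F_n\circ w_n)<1/n$ and $\operatorname{Lip}(F_n-F_{n-1})\le2^{-n-1}$. We also make the supremum norms of the $r_n$ decrease very fast. By upper semicontinuity, the limit $F$ then satisfies $\mathcal H_n(F\circ w_n)<1/n$ for every $n$.

This $F$ is Lipschitz and $C^1$, and its derivative in the direction $u(t)=t$ is at least $1/2$. By part (a), applied with Gaussian steps, $F(W)$ has a density $q$. For every $A>0$, the mass common to $\mathcal L(F(W_n))$ and $\mathcal L(F(W))$ is at most
$$\frac1n+\sqrt A\,\mathcal H_n(F\circ w_n)+\int_{\{q>A\}}q.$$
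Let $n\to\infty$ and then $A\to\infty$. $\blacksquare$

## 5. A density bound for convex functionals

From now on, $X$ has a density $p$ of finite entropy. Let $F$ be convex and, after scaling, $1$-Lipschitz. Put
$$f=F\circ w_n,\qquad Y_n=F(W_n),\qquad g_i=\sqrt n\,\partial_if(X_1,\dots,X_n).$$
The convex function $f$ is almost surely differentiable at the sample. For all $z\in\mathbb R^n$ we have $|\sum g_iz_i|\le\max_j|z_1+\dots+z_j|$. Summation by parts therefore gives
$$\sum_{i<n}|g_{i+1}-g_i|\le1.\tag{6}$$

Write $X_i=T(G_i)$, where the $G_i$ are independent standard normal variables and $T$ is strictly increasing. Then $\mathbb P(T'(G_1)>0)>0$, since otherwise the law of $X$ would be singular.

For $1\le l\le l_n:=\lfloor\frac1{12}\log_2n\rfloor$, put $y=2^{-l}$. Split $\{1,\dots,n\}$ into $y^{-6}$ consecutive *blocks of level $l$*, of lengths between $ny^6/2$ and $2ny^6$. All these lengths are at least $\sqrt n/2$.

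Call a block *good* if the average of $T'(G_i)$ over it is at least $c_0$. For a small fixed $c_0>0$, Hoeffding's inequality gives, uniformly in $i$ and $l$,
$$\mathbb P(\text{some block of level }l\text{ is not good}\mid X_i)\le Ce^{-c\sqrt n}.\tag{7}$$

Let $A_l$ be the event that on some good block of level $l$, either all $g_i\ge y^6$ or all $g_i\le-y^6$. Define
$$Z_n=\sum_{l\le l_n}2^{-16l}\mathbf 1_{A_l}+\sum_{i\le n}\frac{|g_i|}{n^{3/2}p(X_i)}.$$

**Lemma 7.** For every Borel $\phi\ge0$, we have $\mathbb E[\phi(Y_n)Z_n]\le C\int\phi$.

The proof combines the monotone-chain idea of Erdős's Littlewood–Offord bound with the Gaussian transport used by Rioul [R] for the entropy power inequality.

*Proof.* A convex function of one variable has at most two monotone branches. Conditioning on the other steps and changing variables gives
$$\mathbb E\big[\phi(Y_n)\,|\partial_if|/p(X_i)\big]\le2\int\phi.$$
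This handles the second sum in $Z_n$.

Fix a block $I$ of level $l$ and length $m$, a sign, and a Borel set $A\subset\mathbb R$. Put $\xi=m^{-1/2}\sum_IG_i$. Condition on the component of $(G_1,\dots,G_n)$ orthogonal to this direction. Then $\xi$ is standard normal, the steps in $I$ increase with $\xi$, and the other steps are fixed. Put $\sigma(\xi)=n^{-1/2}\sum_IX_i$.

Let $E$ be the set of $\xi$ for which $I$ is good, $\pm g_i\ge y^6$ on $I$ with the chosen sign, and $Y_n\in A$. For $\xi<\xi'$ in $E$, convexity gives
$$|Y_n(\xi')-Y_n(\xi)|\ge y^6\big(\sigma(\xi')-\sigma(\xi)\big).$$
Here we use the gradient at $\xi$ for the plus sign, and at $\xi'$ for the minus sign. Thus $|\sigma(E)|\le y^{-6}|A|$.

Goodness gives $\sigma'\ge c_0\sqrt{m/n}\ge cy^3$ almost everywhere on $E$. Hence $cy^3|E|\le\int_E\sigma'\le|\sigma(E)|$, and $|E|\le Cy^{-9}|A|$.

Summing over blocks and signs gives $\mathbb P(A_l,\ Y_n\in A)\le C2^{15l}|A|$, which handles the first sum. $\blacksquare$

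We often use the following fact: if nonnegative variables are bounded in $L^1$, then their $\log^+$ are UI.

Suppose $\Omega_n$ are events such that $\mathbf 1_{\Omega_n}\log^-Z_n$ is UI. By Lemma 7, the measure $\mathbb P(Y_n\in\cdot\,,\Omega_n)$ has a density $p_n$. We have
$$\log^+\phi(Y_n)\le\log^+(\phi(Y_n)Z_n)+\log^-Z_n.$$
Taking $\phi=p_n$, and then $\phi(x)=|x|^{-1/2}\mathbf 1_{|x|<1}$, shows that
$$\mathbf 1_{\Omega_n}\log^+p_n(Y_n)\quad\text{and}\quad\mathbf 1_{\Omega_n}\log^-|Y_n|\quad\text{are UI.}\tag{8}$$

## 6. Uniform integrability

### Small values of seminorms

Let $F$ be a nonzero continuous seminorm. Its *rank* is the dimension of the space of linear functionals bounded by a multiple of $F$. For a finite $r$ not exceeding the rank, choose $r$ independent such functionals, and write $\ell=(\ell_1,\dots,\ell_r)$. If $r$ equals the rank, the Hahn–Banach theorem shows that $F(w)$ is a norm of the vector $\ell(w)$.

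For piecewise smooth $w$ we have $\ell(w)=\int_0^1\gamma w'\,dt$, where $\gamma:[0,1]\to\mathbb R^r$ has bounded variation. By independence, the values of $\gamma$ at its continuity points span $\mathbb R^r$. After a change of basis, there are therefore disjoint open intervals $J_1,\dots,J_r$ with $|\gamma-e_j|_1\le1/2$ on $J_j$.

We have $\ell(W_n)=n^{-1/2}\sum\gamma_iX_i$, where $\gamma_i$ is the average of $\gamma$ over step $i$. For $\theta\in\mathbb R^r$, choose $j$ with $|\theta_j|=|\theta|_\infty$. Then
$$\operatorname{sign}(\theta_j)\,\theta\cdot\gamma_i\ge|\theta|_\infty/2\quad\text{for all steps }i\text{ lying in }J_j.\tag{9}$$

Since $X$ has a density, $|\mathbb Ee^{\mathrm isX}|\le e^{-c\min(s^2,1)}$. By (9), the characteristic function of $\ell(W_n)$, conditional on any one step, has modulus at most $e^{-c\min(|\theta|^2,n)}$. Esseen's concentration inequality in $\mathbb R^r$ states that
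$$\mathbb P(|\xi|\le y)\le C_ry^r\int_{|\theta|\le1/y}|\mathbb Ee^{\mathrm i\theta\cdot\xi}|\,d\theta.$$
Since $|\ell|\le CF$, it follows that
$$\mathbb P(Y_n\le y\mid X_i)\le C_r(y^r+e^{-c_rn})\qquad(y>0,\ i\le n).\tag{10}$$

### The main estimate

**Proposition 8.** The sequence $\mathbf 1_{\Omega_n}\log^-Z_n$ is UI in each of the following cases.

- (A) $F$ is a nonzero seminorm of finite rank, and $\Omega_n$ is the whole space.
- (B) Condition (L) holds, $F$ is a seminorm of infinite rank, and $\Omega_n$ is the whole space.
- (C) Condition (L) holds, $a>\inf F$, and $\Omega_n=\{Y_n>a\}$.

The idea in (B) and (C) is that the gradient must be large either on a whole block or at a large jump. Condition (L) pays for the second alternative.

*Proof.* We always have
$$\log^-Z_n\le\log^-\max_i|g_i|+\tfrac32\log n+\sum_i\log^+p(X_i).\tag{11}$$
Call events $B_n$ *negligible* if $\mathbb P(B_n\mid X_i)\le Cn^{-2}$ for all $i$. Since the entropy is finite, the expectation over $B_n$ of the last two terms of (11) tends to zero.

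**Case (A).** Almost surely $\ell(W_n)\ne0$. Hence $g_i=\theta\cdot\gamma_i$ for some $\theta$ of dual norm one. By (9), on some $J_j$ the $g_i$ have constant sign and modulus at least $c$. For a sufficiently large fixed $l$, the event $A_l$ therefore holds whenever all blocks of level $l$ are good. In that case $\log^-Z_n\le16l$. The remaining event is negligible by (7), and on it we use (11).

**Cases (B) and (C).** In (B), put $w_0=0$. In (C), choose a smooth $w_0$ with $F(w_0)<a$. Let $x_i^0=\sqrt n\,[w_0(i/n)-w_0((i-1)/n)]$, so that $|x_i^0|\le C/\sqrt n$. By convexity,
$$\Delta_n:=Y_n-f(x^0)\le n^{-1/2}\sum_ig_i(X_i-x_i^0).\tag{12}$$

In (C), $\Delta_n\ge c$ on $\Omega_n$. In (B), $\Delta_n=Y_n\ge c|\ell_1(W_n)|$, so $\log^-\Delta_n$ is UI by case (A) and (8). In both cases $\mathbf 1_{\Omega_n}\log^-\Delta_n$ is UI.

Fix $l\le l_n$ and $y=2^{-l}$. Call step $i$ *large* if $|X_i|>y^2\sqrt n$, and put
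$$\zeta_i=n^{-1/2}\big(X_i\mathbf 1_{\{i\text{ not large}\}}-x_i^0\big).$$
Let $E_l$ be the event on which the following three statements hold:

- $\Delta_n\ge y$;
- all blocks of level $l$ are good;
- every sum of consecutive $\zeta_i$ within a block of level $l$ has modulus at most $y/8$.

We claim that for every $r$, uniformly in $i$, $l$ and $n$,
$$\mathbb P(\Omega_n\setminus E_l\mid X_i)\le C_ry^r.\tag{13}$$
The first statement is handled by (10) in case (B), and by $\Delta_n\ge c$ in case (C). The second is handled by (7), since $y\ge n^{-1/12}$.

For the third, within a block we have $\sum|\mathbb E\zeta_j|\le Cy^4$, $\sum\operatorname{Var}\zeta_j\le2y^6$ and $|\zeta_j-\mathbb E\zeta_j|\le2y^2$. Omit the index $i$. By the maximal Bernstein inequality, all centered partial sums in the block have modulus at most $y/32$, except with probability $2e^{-c/y}$. For small $y$ this gives the third statement, except with probability $2y^{-6}e^{-c/y}$. The finitely many other values of $y$ are absorbed into $C_r$. This proves (13).

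Suppose that $E_l$ holds and $A_l$ fails. Let $v_I$ be the variation of $(g_i)$ within a block $I$. Each block contains either a sign change or an index with $|g_i|<y^6$. Thus $\min_I|g_i|\le y^6+v_I$. Summation by parts from the minimizing index gives
$$\Big|\sum_Ig_i\zeta_i\Big|\le\frac y8\Big(\min_I|g_i|+v_I\Big)\le\frac y8(y^6+2v_I).$$
By (6), the sum over all blocks is at most $3y/8$. By (12), the large steps then satisfy $n^{-1/2}\sum_{\rm large}g_iX_i\ge y/2$.

Put $R_n=n^{-1}\sum X_i^2$. Since $n^{-1/2}\sum_{\rm large}|X_i|\le R_n/y^2$, some large step has $|g_i|\ge y^3/(2R_n)$. Therefore on $E_l$, whether or not $A_l$ holds,
$$\log^-Z_n\le16l+\log^+R_n+\Lambda_l,\qquad\Lambda_l:=\sum_{i\text{ large}}\log^+\big(n^{3/2}p(X_i)\big).\tag{14}$$

With $t=y^2\sqrt n\ge n^{1/3}$ we have $n=y^{-4}t^2$ and $n^{3/2}=y^{-6}t^3$. So (L) and finite variance give
$$\mathbb E\Lambda_l\le y^{-4}\big(\lambda(t)+6l\,t^2\,\mathbb P(|X|>t)\big)\le l\,2^{4l}\,o(1),$$
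uniformly in $l\le l_n$.

On $\Omega_n\cap\bigcup_lE_l$, let $l^*$ be the first $l$ for which $E_l$ holds, and apply (14) with $l=l^*$. By (13), $l^*$ has uniformly exponential tails on this event. Also $\mathbb ER_n=1$. Each summand of $\Lambda_l$ depends on one step only. With $E_0=\emptyset$, the bound (13) therefore shows that $\Lambda_{l^*}$ contributes at most
$$\sum_{l\le l_n}\mathbb E[\Lambda_l;\,\Omega_n\setminus E_{l-1}]\le C\sum_{l\le l_n}2^{-6l}\,\mathbb E\Lambda_l\longrightarrow0.$$

The remaining event $\Omega_n\setminus\bigcup_lE_l$ is negligible, by (13) with $l=l_n$ and $r=24$. On it we use (11), together with the bound $\max_i|g_i|\ge\Delta_n/(\sqrt{nR_n}+C)$ from (12). Since $\mathbf 1_{\Omega_n}\log^-\Delta_n$ and $\log^+R_n$ are UI, the proof is complete. $\blacksquare$

## 7. Sufficiency in Theorems 2 and 3

Put $Y=F(W)$. The sequence $\|W_n\|_\infty^2$ is UI. To see this, split $X$ into a centered bounded part and a part of small variance, and apply Doob's inequalities. Hence $Y_n^2$ is UI.

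**The limit density.** Let $F$ be nonconstant, convex and $1$-Lipschitz, and put $H(x)=\mathbb P(Y\le x)$. Wiener measure is log-concave and has full support. Thus $\log H$ is finite and concave on $(\inf F,\infty)$. On that interval $Y$ has the density $q=H\cdot(\log H)'$, and almost everywhere
$$H(x)\big(H(x+1)-H(x)\big)\le q(x)\le(\log H)'(x).$$
In particular, $q$ is bounded on $(a,\infty)$ for every $a>\inf F$.

Fix $a>\inf F$, or $a=0$ if $F$ is a seminorm. Choose smooth $w_0$ and $u$ with $F(w_0)\le a$ and $F(w_0+u)>F(w_0)$. For $x\ge a$, convexity gives a $t\in[0,C(1+|x|)]$ with $F(w_0+tu)=x+\frac12$. The open ball of radius $\frac12$ around this path lies in $\{x<F<x+1\}$. By the Cameron–Martin formula, its Wiener measure is at least $ce^{-Cx^2}$. Hence
$$\log^-q(x)\le C(1+x^2)+\log\frac1{H(x)}\qquad\text{for a.e. }x>a.\tag{15}$$

**Entropy.** Let $F$ be a nonzero seminorm such that $Y_n$ has a density $p_n$. Theorem 1 gives $p_n\to q$ in $L^1$, so $\log p_n(Y_n)\to\log q(Y)$ in distribution. The negative parts are always UI, because
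$$\log^-p_n(Y_n)\le|Y_n|+\log^+\frac{e^{-|Y_n|}}{p_n(Y_n)},\qquad\mathbb E\frac{e^{-|Y_n|}}{p_n(Y_n)}\le2.$$
Nonnegative variables that converge in distribution are UI exactly when their means converge to the finite mean of the limit. Consequently,
$$h(Y)\text{ is finite and }h(Y_n)\to h(Y)\iff\log^+p_n(Y_n)\text{ is UI}.\tag{16}$$
Proposition 8 and (8) now prove $1\Rightarrow2$ in Theorem 2. Applied with Gaussian steps, they also show that $h(Y)$ is always finite.

**Relative entropy.** Suppose that a sequence of laws converges in total variation to a law that dominates them. Let $L_n$ be the likelihood ratio, evaluated at a sample of the $n$th law. Then $L_n\to1$ in probability. Also $\log^-L_n$ is UI, since $\mathbb EL_n^{-1}\le1$. Thus
$$\mathbb E\log L_n\to0\iff\log^+L_n\text{ is UI}.\tag{17}$$

To prove $1\Rightarrow3$, redefine $F(w)$ as $a-1-w(1)^2$ on $\{F\le a\}$. Since $\mathbb P(Y=a)=0$, the new functional is regular. Theorem 1 therefore gives $Y_n\vee a\to Y\vee a$ in total variation.

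On $\{Y_n\le a\}$ we have $L_n\le1/H(a)$. On $\{Y_n>a\}$ we have
$$\log^+L_n\le\log^+p_n(Y_n)+\log^-q(Y_n).$$
Both terms are UI there, by Proposition 8(C), (8) and (15). Now apply (17).

**Sufficiency in Theorem 3.** The same argument applies without truncation, provided that $\log(1/H(Y_n))$ is UI.

If $F$ has finite rank $r$, then $H(y)\ge c\min(y,1)^r$, and (8) suffices.

If the rank is infinite, the Brownian small ball estimate gives
$$\log\frac1{H(y)}\le\log\frac1{\mathbb P(\|W\|_\infty\le y)}\le C(1+y^{-2}).$$
It is therefore enough to show that $\mathbb P(Y_n\le y)\le Cy^4$ for all $y>0$. For $y\ge1/n$, this is (10) with $r=4$.

For $y<1/n$, let $\alpha$ be the Hölder exponent and take $r\ge8/\alpha$. Choose one step $i_j$ in each interval $J_j$. The matrix with columns $\gamma_{i_j}$ has an inverse of $\ell^1$ operator norm at most $2$. Given the other steps, the event $\{Y_n\le y\}$ therefore confines each $X_{i_j}$ to an interval of length $Cy\sqrt n$. Hence
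$$\mathbb P(Y_n\le y)\le C(y\sqrt n)^{\alpha r}\le Cy^{\alpha r/2}\le Cy^4.\tag{18}$$
This completes the proof of sufficiency. $\blacksquare$

## 8. Necessity in Theorems 2 and 3

### Condition (L)

A single norm, equivalent to the supremum norm, detects (L):
$$F_*(w)=\sup_{s<t}\frac{|w(t)-w(s)|}{1+(t-s)^{1/3}}.$$
The variable $Y_n=F_*(W_n)$ has a density $p_n$, since it is a norm of a random vector with a density.

Assume statement 2 or statement 3 of Theorem 2. Then $\mathbf 1_{\{Y_n>1\}}\log^+p_n(Y_n)$ is UI. For statement 2 this follows from (16). For statement 3 it follows from (17) with $a=1$, since $q$ is bounded on $(1,\infty)$. By data processing, the convergence in Theorem 3 implies statement 3 for $F_*$, so that case is covered too.

Let $B_i$ be the following event: for every admissible $j\ge1$, the sums of the $j$ steps immediately before $i$ and of the $j$ steps immediately after $i$ both have modulus at most $4n^{1/6}j^{1/3}$. It is independent of $X_i$. By the Hájek–Rényi inequality,
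$$\mathbb P(B_i^c)\le\tfrac2{16}\,n^{-1/3}\sum_{j\le n}j^{-2/3}<\tfrac12.$$
Put $B_i'=B_i\cap\{|X_i|\ge64\sqrt n\}$. These events are disjoint, because on $B_i$ all other steps have modulus at most $8\sqrt n$.

Let $b=|X_i|/\sqrt n$ and $c_n=1+n^{-1/3}$. We claim that
$$Y_n=b/c_n\ge32\quad\text{on }B_i'.\tag{19}$$
The value $b/c_n$ is attained on the time interval of step $i$. If $[s,t]$ misses that interval, then $|W_n(t)-W_n(s)|\le8$.

Otherwise write $t-s=(\theta+v)/n$, where $\theta/n$ is the length of the overlap. Put $m(v)=\min(v,v^{1/3})$, which is increasing and concave. On $B_i$,
$$|W_n(t)-W_n(s)|\le b\theta+8n^{-1/3}m(v).$$
Also $(\theta+v)^{1/3}\ge\theta+m(v)/4$ for $0\le\theta\le1$. By concavity in $\theta$, it suffices to check this at $\theta=0$ and $\theta=1$. Therefore
$$1+(t-s)^{1/3}\ge c_n\theta+\tfrac14n^{-1/3}m(v).$$
The ratio is at most $\max(b/c_n,32)=b/c_n$, which proves (19).

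Summing the contributions of the $n$ disjoint events to the density of $Y_n$, we get $p_n(Y_n)\ge\frac12n^{3/2}p(X_i)$ almost surely on $B_i'$. Hence
$$n\,\mathbb E\big[\log^+\big(\tfrac12n^{3/2}p(X)\big);\,|X|\ge64\sqrt n\big]\le2\,\mathbb E\Big[\log^+p_n(Y_n);\,\bigcup_iB_i'\Big].$$
The union has probability at most $n\,\mathbb P(|X|\ge64\sqrt n)\to0$. By uniform integrability, the right side tends to zero.

For $64\sqrt n\le t<64\sqrt{n+1}$, the quantity $\lambda(t)$ is at most a constant times the left side, plus $Cn\,\mathbb P(|X|\ge64\sqrt n)$. This proves (L), and completes the proof of Theorem 2. $\blacksquare$

### Hölder continuity

Suppose that $H(y)\le Ce^{-c/y^2}$ and that $D(Y_n\|Y)<\infty$ for some $n$. Data processing for the event $\{Y_n\le y\}$ gives, for small $y$,
$$\mathbb P(Y_n\le y)\le\frac{D(Y_n\|Y)+\log2}{\log(1/H(y))}\le C_ny^2.\tag{20}$$

Take the seminorm $F(w)=\sup_t|w(t)-tw(1)|$. Its limit law is the Kolmogorov distribution, which satisfies the required bound on $H$. If all $n$ steps lie in an interval $I$, then $Y_n\le|I|\sqrt n$. Thus $\mathbb P(X\in I)^n\le C_n|I|^2$ for all short intervals $I$. So the distribution function of $X$ is Hölder continuous, which completes the proof of Theorem 3. $\blacksquare$

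**Remark.** The truncation in statement 3 of Theorem 2 cannot be dropped, even for Gaussian steps and after conditioning on positivity. Take $F(w)=\sup_{s\le t}(w(t)-w(s))$. By Lévy's theorem, $Y$ has the law of $\|W\|_\infty$. Making the first step small and positive, and the others negative, gives $\mathbb P(0<Y_n\le y)\ge c_ny$ for small $y$. By (20), the relative entropy is infinite for every $n$.

## 9. Proof of Theorem 4

Take $F=\|\cdot\|_\infty$, so that $Y_n=M_n$. Let $\tau\ge1$ be the almost surely unique index at which the maximum is attained. Then $g_1=\dots=g_\tau=\pm1$.

Let $m\le2ny^6$ be the length of the first block of level $l$. By (10) and Kolmogorov's inequality,
$$\mathbb P(\tau<m)\le\mathbb P(M_n\le y)+\mathbb P\Big(\max_{i\le m}|X_1+\dots+X_i|>y\sqrt n\Big)\le Cy.$$
Together with (7), this gives $\mathbb P(A_l^c)\le C2^{-l}$ for $l\le l_n$.

If some $A_l$ holds, let $l^*$ be the first such $l$. Then $\log^-Z_n\le16l^*$, and $l^*$ has uniformly exponential tails. The remaining event has probability $O(n^{-1/12})$, and on it
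$$\log^-Z_n\le\tfrac32\log n+\log^+p(X_1).$$
So $\log^-Z_n$ is UI, and (8) and (16) give $h(M_n)\to h(\|W\|_\infty)$.

If $\mathbb E|X|^{-\alpha}<\infty$, then for fixed $r\le n$,
$$\mathbb P(M_n\le y)\le\mathbb P(|X|\le2y\sqrt n)^r\le C(y\sqrt n)^{\alpha r}.$$
This gives (18), and the argument of Section 7 yields convergence in relative entropy.

Conversely, suppose the relative entropy is finite for some $n$. Then (20) gives
$$\mathbb P(|X|\le t)^n\le\mathbb P(M_n\le t\sqrt n)\le C_nt^2$$
for small $t$. Hence $\mathbb E|X|^{-\alpha}<\infty$ for $0<\alpha<2/n$. $\blacksquare$
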